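\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\del}{\partial}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\type}{type}

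\title{Sparse hypergraph limits: an exchangeability approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct limit objects for $k$-uniform hypergraphs of arbitrary edge density. Convergence is defined by sampling vertices at the rate that leaves a bounded expected number of edges, and every sequence with a growing number of edges has a convergent subsequence. Limits were previously known for dense hypergraphs (hypergraphons) and for graphs of any density (graphexes). In general the limit consists of one measurable function for each topology on $k$ points, with one coordinate for each nonempty closed set. Hypergraphons correspond to the discrete topology, and no topology can be omitted.

The main step is a representation of all jointly exchangeable random measures on $\RR_+^k$, for every $k$. The case $k=2$ is a 1990 theorem of Kallenberg.
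\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lov\'asz and Szegedy~\cite{LS06} showed that limits of dense graphs are described by graphons. Elek and Szegedy~\cite{ES12} extended this to $k$-uniform hypergraphs using ultraproducts, and Zhao~\cite{Z15} gave a second construction using weak regularity. The limit, called a hypergraphon, has one coordinate for each nonempty proper subset of an edge. The same objects describe exchangeable random arrays, by the theorem of Aldous~\cite{Ald81} and Hoover~\cite{Hoo79}; see Austin~\cite{Aus08} for the connection. These results say nothing about sparse hypergraphs, since every sequence with $n$ vertices and $o(n^k)$ edges tends to zero.

For graphs there is a theory that covers all densities. Following Caron and Fox~\cite{CF17}, Veitch and Roy~\cite{VR15} and Borgs, Chayes, Cohn and Holden~\cite{BCCH18} studied sparse random graphs whose vertices are exchangeable points of $\RR_+=[0,\infty)$. Borgs, Chayes, Cohn and Veitch~\cite{BCCV19} then defined sampling convergence of finite graphs and proved that its limits are the objects generating these random graphs, called \emph{graphexes}. All of this rests on Kallenberg's representation of exchangeable random measures in the plane~\cite{Kal90}, \cite[Ch.~9]{Kal05}. To our knowledge, neither the representation nor the limit theorem has been extended to higher dimensions.

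In this paper we prove both for every $k$. The several different terms in Kallenberg's formula turn out to be instances of one construction, indexed by finite topologies. This lets us treat all terms by a single induction. Apart from standard measure theory and de Finetti's theorem, the proof uses only basic facts about Poisson processes, chiefly Mecke's characterization.

\subsection{Convergence and limit object}
Fix $k\ge2$. We identify a $k$-uniform hypergraph $H$ with its set of edges, so $\abs H$ is the number of edges, and we always discard isolated vertices. Put
\[
L(H):=(k!\abs H)^{1/k}.
\]
For $0<T\le L(H)$, let $\GG(T,H)$ be the hypergraph induced by a random vertex set that contains each vertex independently with probability $T/L(H)$. We regard it up to isomorphism. Its expected number of edges is $T^k/k!$, whatever the density of $H$.

\begin{definition}[Convergence]
A sequence $H_1,H_2,\dots$ of finite $k$-uniform hypergraphs with $\abs{H_n}\to\infty$ is \emph{convergent} if $\GG(T,H_n)$ converges in distribution for every $T>0$.
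\end{definition}

For $k=2$ this is the definition in~\cite{BCCV19}. The associated subhypergraph densities are
\[
t(F,H):=\inj(F,H)/L(H)^{\abs{V(F)}},
\]
where $\inj(F,H)$ counts the injective maps $V(F)\to V(H)$ that send edges to edges.

A \emph{shape} $\tau$ on a set $V$ assigns to each $v\in V$ a finite set $\cl(v)\subseteq V$, its \emph{closure}, such that
\[
v\in\cl(v),\qquad\text{and}\qquad u\in\cl(v)\implies\cl(u)\subseteq\cl(v).
\]
A finite set is \emph{closed} if it contains the closure of each of its elements. Shapes on a finite set are the same thing as topologies on it. A closed set $A$ is \emph{principal} if $A=\cl(v)$ for some $v$. In that case $C=\{v:\cl(v)=A\}$ is called a \emph{cluster}, and the closed set $A\setminus C$ is the \emph{parent} of $C$. The clusters partition $V$.

For a nonempty closed set $A$, let $\Omega_A=\RR_+$ if $A$ is principal and $\Omega_A=[0,1]$ otherwise. For a shape $\tau$ on $[k]=\{1,\dots,k\}$, let $\Omega_\tau$ be the product of the $\Omega_A$ over all nonempty closed sets, with Lebesgue measure.

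\begin{definition}
A \emph{$k$-uniform hypergraphex} is a family $W=(W_\tau)$ of measurable functions $W_\tau\colon\Omega_\tau\to\{0,1\}$, one for each shape $\tau$ on $[k]$, that is symmetric: $W_{\sigma\tau}(\sigma\bx)=W_\tau(\bx)$ for every permutation $\sigma$ of $[k]$. We write $\norm W:=\sum_\tau\int_{\Omega_\tau}W_\tau$.
\end{definition}

By symmetry, $W_\tau$ makes sense for a shape on any $k$-element set. For a finite $k$-uniform hypergraph $F$, define
\[
t(F,W):=\sum_\tau\int\prod_{e\in F}W_{\tau|e}(\bx_e)\,d\bx .
\]
The sum is over the shapes on $V(F)$ in which every edge is closed. There is a variable $x_A\in\Omega_A$ for each nonempty closed set $A$ contained in an edge, and $\bx_e=(x_A)_{A\subseteq e}$. When $F$ is a single edge, $t(F,W)=\norm W$.

\subsection{Random hypergraph model}\label{sec:model}
The \emph{Poisson complex} is a random countable set of vertices in $\RR_+$, together with a shape on it and a label $\xi_A$ for each closed set $A$ of size at most $k$. It does not depend on any hypergraph. Start with no vertices and a uniform label $\xi_\emptyset\in[0,1]$. For $m=1,\dots,k$, carry out the following stage, using fresh independent randomness.
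\begin{enumerate}
\item For each existing closed set $P$ with $\abs P<m$, including $P=\emptyset$, put $j=m-\abs P$ and take a Poisson process of constant intensity $1/j!$ on $\RR_+^j\times\RR_+$. Each point $(c_1,\dots,c_j,x)$ creates $j$ new vertices $c_1,\dots,c_j$. They all have closure $A=P\cup\{c_1,\dots,c_j\}$, and $\xi_A=x$.
\item Give each nonprincipal closed set of size $m$ a uniform label in $[0,1]$.
\end{enumerate}
Almost surely no point of $\RR_+$ is created twice.

Given a hypergraphex $W$, declare a closed $k$-set $e$ with shape $\tau$ to be an edge if
\[
W_\tau\bigl((\xi_A)_{\emptyset\ne A\subseteq e,\ A\text{ closed}}\bigr)=1 .
\]
Let $\GG(T,W)$ consist of the edges inside $[0,T)$. We will see that its expected number of edges is $\norm WT^k/k!$. Our main result identifies all limits of hypergraphs.

\begin{theorem}\label{thm:limit}
For every convergent sequence $H_1,H_2,\dots$ of $k$-uniform hypergraphs there is a $k$-uniform hypergraphex $W$ with $\norm W\le1$ such that $\GG(T,H_n)\to\GG(T,W)$ in distribution for every $T>0$. Conversely, every $k$-uniform hypergraphex with $\norm W\le 1$ is the limit of such a sequence.
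\end{theorem}

\begin{corollary}\label{cor:compact}
Every sequence of $k$-uniform hypergraphs with $\abs{H_n}\to\infty$ has a subsequence converging to a hypergraphex. If $t(F,H_n)$ has a finite limit for every $F$, then there is a hypergraphex $W$ with $t(F,H_n)\to t(F,W)$ for every $F$.
\end{corollary}

\begin{example}
Suppose that $H_n$ converges in the dense sense to a hypergraphon $U$ of edge density $\alpha>0$. The number of sampled vertices is then asymptotically Poisson with mean $T\alpha^{-1/k}$. So in the limit only the discrete shape, with $\cl(v)=\{v\}$, occurs. Its function is obtained from $U$ by stretching the vertex coordinates to $[0,\alpha^{-1/k}]$ and using the top coordinate $x_{[k]}$ to toss a coin of bias $U$.
\end{example}

\subsection{Why finite topologies?}
In a sparse hypergraph, a vertex may be visible in a sample only when certain other vertices are sampled too. A leaf of a star is seen only with the center, and an end of an isolated edge only with the other end. The closure of a vertex records this dependence.

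Up to isomorphism there are $3$, $9$, $33$ and $139$ shapes for $k=2,3,4,5$. All of them are needed, because the shape can be read from the hypergraph.

\begin{proposition}\label{prop:shape}
Almost surely, for every vertex $v$ of $\GG(\infty,W)$, the intersection of all edges containing $v$ is $\cl(v)$. In particular, if $\norm W<\infty$, then the laws of the hypergraphs $\GG(T,W)$ determine $\int W_\tau$ for every $\tau$.
\end{proposition}

Thus a hypergraphex with $0<\norm W\le1$ that is supported on one isomorphism class of shapes is a limit of finite hypergraphs, and this limit has no description avoiding that class.

\subsection{Analytic version}
A random locally finite measure on $\RR_+^k$ is \emph{jointly exchangeable} if its law is unchanged when we swap two disjoint dyadic intervals of equal length, in all coordinates simultaneously.

Let $v=(v_1,\dots,v_s)$, with $0\le s\le k$, be distinct vertices forming a closed set in the Poisson complex. Then $\type(v)$ records the induced shape on $[s]$, the order in which each cluster was listed when it was created, and the labels of all closed subsets, including $\xi_\emptyset$. It does not record the positions $v_i\in\RR_+$.

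Let $\pi$ be a partition of $[k]$ and let $S$ be a set of blocks of $\pi$. For $v=(v_B)_{B\in S}$, let $\lambda_{\pi,S,v}$ be Lebesgue measure on the following flat in $\RR_+^k$. The coordinates in each block $B\in S$ equal $v_B$, and the coordinates in each other block equal a free parameter $t_B$. The normalization is $\prod_{B\notin S}dt_B$.

\begin{theorem}\label{thm:measure}
A random locally finite measure $\eta$ on $\RR_+^k$ is jointly exchangeable if and only if there are measurable functions $f_{\pi,S}\ge0$ such that
\[
\eta\eqd\sum_{\pi,S}\ \sum_v f_{\pi,S}(\type(v))\,\lambda_{\pi,S,v},
\]
where $v$ runs over the $S$-indexed tuples of distinct vertices that form a closed set in the Poisson complex.
\end{theorem}

No moment assumption is made. For $k=2$ this is Kallenberg's representation~\cite{Kal90}. Random variables indexed by the closed sets of a partial order also appear in the work of Jung, Lee, Staton and Yang~\cite{JLSY21} on hierarchical exchangeability. There the order is given in advance as part of the symmetry assumption. Here it is random and has to be extracted from the measure.

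\subsection{Organization}
In \S\ref{sec:graphs} we review the graph case and the idea that we borrow from the dense theory. In \S\ref{sec:3} we describe the 3-uniform limits and outline the proof. Notation is fixed in \S\ref{sec:notation}, and the independence lemmas are in \S\ref{sec:indep}. The representation is proved in \S\ref{sec:rep}, and the results above are deduced from it in \S\ref{sec:limits}.

\section{Limits of sparse graphs}\label{sec:graphs}

On two points there are three shapes up to isomorphism. They give the three components of a graphex.
\begin{itemize}
\item If both points are closed, then $\int_0^1W_\tau(x_1,x_2,x_{12})\,dx_{12}$ is a graphon on $\RR_+^2$.
\item If $\cl(1)=\{1\}$ and $\cl(2)=\{1,2\}$, then $\int_0^\infty W_\tau(x_1,x_{12})\,dx_{12}$ is the rate at which a vertex with label $x_1$ acquires leaves.
\item If $\cl(1)=\cl(2)$, then $\frac12\int_0^\infty W_\tau(x_{12})\,dx_{12}$ is the rate of isolated edges.
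\end{itemize}

For dense graphs, Aldous's argument~\cite{Ald81} finds the hidden labels by adding infinitely many auxiliary vertices, which we call the \emph{background}. The label of a set of vertices is its relation to the background. Any further vertices can be absorbed into the background without changing the law, so they carry no further information. The last step is made precise by the following standard lemma (see \cite[Lem.~1.3]{Kal05}).

\begin{lemma}[Contraction lemma]\label{lem:contract}
If $(U,Z)\eqd(U,Z')$ and $Z$ is a measurable function of $Z'$, then $U$ and $Z'$ are conditionally independent given $Z$.
\end{lemma}

\begin{proof}
For bounded $g$, the variable $\EE[g(U)\mid Z]$ is an orthogonal projection of $\EE[g(U)\mid Z']$ and has the same $L^2$ norm. So the two are equal.
\end{proof}

\section{Limits of 3-uniform hypergraphs}\label{sec:3}

Call a vertex a \emph{root} if it is closed, and a \emph{child} of $P$ if it is a one-element cluster with parent $P$. The nine shapes of an edge $\{a,b,c\}$ are as follows.
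\begin{enumerate}
\item All three vertices are roots.
\item $a$ and $c$ are roots, and $b$ is a child of $\{a\}$.
\item $a$ is a root, and $b,c$ are children of $\{a\}$.
\item $a$ and $b$ are roots, and $c$ is a child of $\{a,b\}$.
\item $a$ is a root, $b$ is a child of $\{a\}$, and $c$ is a child of $\{a,b\}$.
\item $\{a,b\}$ is a cluster with empty parent, and $c$ is a root.
\item $\{a,b\}$ is a cluster with empty parent, and $c$ is a child of $\{a,b\}$.
\item $a$ is a root, and $\{b,c\}$ is a cluster with parent $\{a\}$.
\item $\{a,b,c\}$ is a cluster.
\end{enumerate}
For example, take $n$ disjoint stars with $n$ leaves each, and extend every star edge $ab$ by each of $n$ further vertices $c$. Of the $n^3$ edges, keep any subset of positive density. We sample at a rate of order $1/n$, so we choose $O(1)$ centers and $O(1)$ vertices $c$. We also choose about $n$ leaves, but see only those whose center was chosen. This is shape (2). Its coordinates are $x_a,x_c,x_{ab},x_{ac},x_{abc}$. There is none for $b$ or for $bc$, as these never appear without $a$.

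Here is the outline of the proof. A convergent sequence gives an exchangeable random hypergraph on $\RR_+$. We extend it to $\RR$ and use the negative half-line as the background. A finite set $A\subset\RR_+$ is called active if it is the positive part of some edge. We show that active sets are closed under nonempty intersections. So each vertex lies in a smallest active set, and this defines the shape.

We then reveal the active sets in order of size. A nonprincipal closed set consists of vertices that we have already seen, and its relation to the background can be coded by a uniform label, as in the dense case. A principal set brings a cluster of new vertices, and we show that these arrive as a Poisson process.

Two difficulties have no dense counterpart. First, the vertices are random points, so the contraction lemma has to be applied to a measure that counts tuples of vertices, and this measure is infinite. We make it finite using weights built from earlier stages of the induction. The weights are computed in one part of the background, while the contraction acts on another. Second, we must show that the Poisson intensities are finite without assuming any moments. This comes from a functional equation for their generating function.

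\section{Notation}\label{sec:notation}

All functions are measurable, and all spaces are standard Borel. We use freely the disintegration of measures into kernels, the coding of a probability kernel by a uniform variable, and measurable enumerations of the atoms of a random measure.

\subsection{Structures}
Fix a countable list of relation symbols of arities between $0$ and $k$. A \emph{structure} $X$ on a set assigns to each symbol a set of tuples with distinct entries. A \emph{vertex} is an entry of one of these tuples. We write $X_D$ for the restriction to the tuples inside $D$. Our structures live on subsets of $\RR$, possibly with finitely many extra points. They are always \emph{locally finite}: each relation has finitely many tuples in each bounded set. A function of $X$ is \emph{local} if it depends only on finitely many relations inside a bounded set. Local functions generate the $\sigma$-algebra.

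Dyadic intervals are half-open. A random structure is \emph{exchangeable} if its law is invariant under swapping disjoint dyadic intervals of equal length. A \emph{dyadic map} is an injection $\phi$, defined on a union $D$ of dyadic intervals of one length, that translates each of them onto a dyadic interval. If $X$ is exchangeable, then the pullback $\phi^*X$ has the law of $X_D$, since on each bounded set $\phi$ agrees with a finite composition of swaps. Pulling back along a dyadic bijection $\RR\to\RR_+$ shows that every exchangeable structure on $\RR_+$ is, in law, the restriction of one on $\RR$.

In \S\S\ref{sec:notation}--\ref{sec:rep}, $X$ is an exchangeable structure on $\RR$. The background is $N:=(-\infty,0)$.

\subsection{Marks and profiles}
Let $a=(a_1,\dots,a_s)$ be a tuple of distinct points of $\RR_+$. We use the same letter for its underlying set when no confusion can result. Let $X^a$ be the structure on $[s]\sqcup\RR$ obtained by renaming $a_i$ as $i$. We write $X^a_D$ for its restriction to $[s]\sqcup D$. The symbol $\del$ means that we delete all tuples containing the whole of $[s]$.

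The \emph{profile} of $a$ is $Y(a):=X^a_N$. The \emph{mark} $y(a)$ is the part of $Y(a)$ consisting of the tuples that contain all of $[s]$. So $Y(a)$ lists the marks of all subtuples of $a$, and $\del Y(a)$ lists those of the proper subtuples. The mark of the empty tuple is $X_N$.

A nonempty set is \emph{active} if its mark is nonempty. Equivalently, it is the set of entries in $\RR_+$ of some tuple of $X$. Let $E_r$ be the set of marks that contain a tuple, from one of the first $r$ relations, whose background entries lie in $[-r,0)$. The sets $E_r$ increase to the set of all nonempty marks. In a bounded region, only finitely many $a$ have $y(a)\in E_r$.

\subsection{Boxes and windows}
A \emph{box} is a product $I=I_1\times\dots\times I_s$ of pairwise disjoint dyadic intervals of equal length in $\RR_+$. Its volume is $\abs I$, and $\bar I:=I_1\cup\dots\cup I_s$. For $s=0$ there is one box, of volume $1$.

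For $w\ge1$, let $N_w$ be the union of the intervals $[-i,-i+1)$ with $i\geq 1$ not divisible by $2^w$. These sets increase to $N$, and both $N_w$ and $N\setminus N_w$ have infinite measure. Fix dyadic bijections $\psi_w\colon N\to N_w$, extended by the identity on $\RR_+$.

\section{Independence lemmas}\label{sec:indep}

\begin{lemma}[Intersection lemma]\label{lem:intersect}
Almost surely, every nonempty intersection of two active sets is active.
\end{lemma}

\begin{proof}
Fix finite unions of dyadic intervals $B,B_1\subset\RR_+$ and $N'\subset N$, with $B\cap B_1=\emptyset$. Let $B_2,B_3,\dots$ be disjoint integer translates of $B_1$ inside $N\setminus N'$. Enumerate, as a function of $X_{B\cup N'}$, the nonempty finite sets $C_1,C_2,\dots\subset B$ of vertices of $X_{B\cup N'}$. Consider the event that some tuple of $X$ contains $C_i$ and lies in $C_i\cup B_l\cup N'$.

For fixed $i$, these events form an exchangeable sequence in $l$, because permuting the sets $B_l$ fixes $X_{B\cup N'}$. By de Finetti's theorem, almost surely if one of them occurs then infinitely many do. If the event occurs for some $l\ge2$, then $C_i$ is active. So almost surely, for all of the countably many choices of $B,B_1,N',i$, the event for $l=1$ implies that $C_i$ is active.

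Now let $A,A'$ be active and intersecting, and choose tuples witnessing this. Take disjoint $B\supseteq A$ and $B_1\supseteq A'\setminus A$, and let $N'$ contain the background entries of both tuples. Then $A\cap A'$ is some $C_i$, and the tuple for $A'$ shows that the event for $l=1$ occurs.
\end{proof}

For a vertex $v\in\RR_+$ of $X$, let $\cl(v)$ be the smallest active set containing $v$. This defines a shape, in which every active set is closed. A set is closed exactly when each of its elements lies in an active subset of it. So the profile of a tuple tells us whether it is closed, and if so what its shape is.

A tuple $c$ is a cluster with parent $a$ exactly when $a$ is closed and disjoint from $c$, the set $a\cup c$ is active, and no active proper subset of $a\cup c$ meets $c$. In that case every active set meeting $c$ contains $a\cup c$.

\begin{definition}
Let $0\le s\le m\le k$ and $m\geq1$. An $s$-tuple is \emph{$m$-admissible} if each entry lies in an active subset of it of size less than $m$. An \emph{$m$-weight} is a function $\rho\ge0$ on profiles of such lengths with these properties:
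\begin{itemize}
\item[(a)] almost surely, $\rho(Y(a))>0$ exactly for the $m$-admissible tuples $a$;
\item[(b)] $\rho(Y(a))$ depends only on the marks of the subtuples of length less than $m$;
\item[(c)] $\EE\sum_{a\in[0,T)^s}\rho(Y(a))<\infty$ for all $s\le m$ and $T<\infty$.
\end{itemize}
\end{definition}

For $s<m$, the admissible tuples are the closed ones. For $s=m$, they are the nonprincipal closed ones. We construct weights in \S\ref{sec:rep}.

Given an $m$-weight $\rho$, put $\rho_w(a):=\rho(\psi_w^*Y(a))$. This depends only on $X^a_{N_w}$. Since $\psi_w^*X\eqd X$, it also satisfies (c). Almost surely, a tuple is admissible if and only if $\rho_w(a)>0$ for some $w$, because the finitely many tuples that witness admissibility lie in $N_w\cup\RR_+$ for large $w$.

For a box $I$, define a finite measure on pairs $(a,X)$ by
\[
\EE_{I,w}[F]:=\EE\sum_{a\in I}\rho_w(a)F(a,X).
\]
Conditional independence under this measure refers to its normalization. If the measure is zero, there is nothing to prove.

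\begin{lemma}[Independence lemma]\label{lem:indep}
Let $D=\RR_+\setminus\bar I$. The following hold under $\EE_{I,w}$.
\begin{itemize}
\item[(i)] If $B\subset D$ is a finite union of dyadic intervals, then $X^a_{N\cup B}$ and $X^a_{N\cup(D\setminus B)}$ are conditionally independent given $Y(a)$.
\item[(ii)] If $s=m$, then $y(a)$ and $\del X^a_{N\cup D}$ are conditionally independent given $\del Y(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $w'\ge w$. Choose a dyadic bijection $\phi\colon N\to N\cup(D\setminus B)$ that is the identity on $N_{w'}$. This is possible because $N\setminus N_{w'}$ has infinite measure. Extend $\phi$ by the identity on $\bar I\cup B$. Pulling back by $\phi$ preserves the law of $X_{N\cup\bar I\cup B}$. It fixes every $a\in I$, its weight $\rho_w(a)$, and $U:=X^a_{N_{w'}\cup B}$. So under $\EE_{I,w}$,
\[
(U,X^a_N)\eqd\bigl(U,\phi^*X^a_{N\cup(D\setminus B)}\bigr).
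\]
The second component on the right determines $X^a_{N\cup(D\setminus B)}$, and hence $X^a_N$. By Lemma~\ref{lem:contract}, $U$ is conditionally independent of $X^a_{N\cup(D\setminus B)}$ given $Y(a)$. Now let $w'\to\infty$.

For (ii), take $B=\emptyset$ and let $U$ be the restriction of $y(a)$ to $[s]\sqcup N_{w'}$. The same map gives $(U,\del X^a_N)\eqd(U,\phi^*\del X^a_{N\cup D})$, and we conclude as before.
\end{proof}

The next lemma will show that intensities are finite.

\begin{lemma}\label{lem:finite}
Suppose that $I\times J$ is a box, where $I$ has $\ell<m$ factors and $J$ has $j\ge1$ factors. Let $\nu$ count the tuples $c\in J$ that are clusters with parent $a$ and satisfy $y(a,c)\in E_r$. Then, under $\EE_{I,w}$, the conditional expectation of $\nu$ given $Y(a)$ is finite almost everywhere.
\end{lemma}

\begin{proof}
By local finiteness, $\nu<\infty$. The tuples being counted are pairwise disjoint, since they are distinct clusters. Let $\nu'$ be the corresponding count in the product of the left halves of the intervals of $J$, and $\nu''$ the count in the product of the right halves. By Lemma~\ref{lem:indep}(i), $\nu'$ and $\nu''$ are conditionally independent given $Y(a)$.

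Divide each interval of $J$ into $2^n$ equal parts, and permute these uniformly at random, independently for the different intervals. This preserves the measure, $Y(a)$ and $\nu$. As $n\to\infty$, the finitely many distinct entries of our tuples are sent to asymptotically independent uniform positions. Hence, with $\theta=2^{-j}$ and $z',z''\in[0,1]$,
\[
\EE_{I,w}\bigl[(z')^{\nu'}(z'')^{\nu''}\bigm|Y(a)\bigr]
=\EE_{I,w}\bigl[(1-\theta(1-z')-\theta(1-z''))^\nu\bigm|Y(a)\bigr].
\]
Take a regular conditional distribution, and put $g(u)=\EE_{I,w}[(1-u)^\nu\mid Y(a)]$. Conditional independence gives $g(u+v)=g(u)g(v)$ for $u,v\in[0,\theta]$, first for rational values and then for all values by continuity. Since $\nu<\infty$, the function $g$ is continuous and positive on $[0,1)$. Thus $g(u)=e^{-\beta u}$ near $0$ for some $\beta<\infty$. The conditional expectation of $\nu$ is $-g'(0+)=\beta$.
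\end{proof}

\section{The representation}\label{sec:rep}

\begin{theorem}\label{thm:structure}
For every exchangeable locally finite structure on $\RR_+$ with arities at most $k$, there are functions $f_R$ such that it has the same law as the structure
\[
R=\{v: v\text{ is a closed tuple in the Poisson complex and }f_R(\type(v))=1\}.
\]
\end{theorem}

We first find the rules by which new marks are generated. Sums below run over ordered tuples. Let $X-c$ denote $X$ with all tuples meeting $c$ deleted.

\begin{proposition}[Clusters]\label{prop:cluster}
Let $\ell\ge0$, $j\ge1$ and $\ell+j\le k$. There is a kernel $\kappa=\kappa_{\ell,j}$, from profiles of $\ell$-tuples to nonempty marks of $(\ell+j)$-tuples, that is finite on every $E_r$ and satisfies
\begin{equation}\label{eq:cluster}
\EE\sum_a\sum_cF(a,c,y(a,c),X-c)
=\EE\sum_a\int_{\RR_+^j}\int F(a,c,y,X)\,\kappa(Y(a),dy)\,dc
\end{equation}
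for all $F\ge0$. Here $a$ runs over the closed $\ell$-tuples, and $c$ over the $j$-tuples that are clusters with parent $a$. Moreover, an $m$-weight exists for each $1\le m\le k$.
\end{proposition}

\begin{proof}
We use induction on $m=\ell+j$. Whenever $\kappa$ has been constructed, put
\[
\gamma(Y,y):=\sum_{r\ge1}2^{-r}\frac{1_{E_r}(y)}{1+\kappa(Y,E_r)} .
\]
This is positive for nonempty $y$, and $\int\gamma(Y,y)\,\kappa(Y,dy)\le1$. Assume that the kernels with $\ell+j<m$ have been constructed.

\medskip\noindent\emph{Claim 1.} An $m$-weight exists.

\smallskip\noindent\emph{Proof of Claim 1.}
For an $m$-admissible tuple $b$, define
\[
\rho(Y(b)):=\prod_c\gamma(Y(a),y(a,c)).
\]
The product is over the clusters $c$ in $b$, and $a$ is the parent of $c$. Both are listed in the order inherited from $b$. The closures in $b$ are read from the marks of its subtuples of length less than $m$. We set $\rho=0$ on profiles for which these marks do not define a closure for every entry. Properties (a) and (b) of a weight are immediate.

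For (c), we show by induction on $s$ that the expected total weight of the tuples $b\in[0,T)^s$ with a given shape is at most $T^s$. For $s=0$ it is $1$. Otherwise choose a cluster of the shape that is not in the closure of any other cluster. Say it has $j$ elements. Write $c$ for the corresponding subtuple of $b$, $a$ for its parent, and $b'$ for the rest of $b$. Then $b'$ is admissible, it has the same profile in $X$ and in $X-c$, and
\[
\rho(Y(b))=\gamma(Y(a),y(a,c))\,\rho(Y(b')).
\]
Apply \eqref{eq:cluster}, taking $F$ to be $1_{[0,T)^j}(c)\,\gamma(Y(a),y)$ times the total weight of the tuples $b'\in[0,T)^{s-j}$ that have the required shape and extend $a$ in the required positions. This removes $c$ at the cost of a factor of at most $T^j$. \hfill$\square$

\medskip
Now let $\ell+j=m$. There are measures $Q$ and $Q'$ such that
\begin{align*}
\EE\sum_{\substack{a\in I\\ a\text{ closed}}}f(Y(a))&=\abs I\int f\,dQ,\\
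\EE\sum_{\substack{(a,c)\in I\times J\\ c\text{ a cluster with parent }a}}f(Y(a),y(a,c))&=\abs I\abs J\int f\,dQ'
\end{align*}
for all $f\ge0$ and all boxes $I$ and $I\times J$. Indeed, by exchangeability each left side is the same for all boxes of a given side length, and it is additive under subdivision. By Claim~1, $Q$ is $\sigma$-finite.

\medskip\noindent\emph{Claim 2.} We have $Q'(dY,dy)=Q(dY)\kappa(Y,dy)$ for a kernel $\kappa$ that is finite on every $E_r$.

\smallskip\noindent\emph{Proof of Claim 2.}
The measure $Q'(\,\cdot\times E_r)$ is absolutely continuous with respect to $Q$. On the set of profiles where $\rho_w>0$, its density is $\abs J^{-1}$ times the conditional expectation in Lemma~\ref{lem:finite}, because $\rho_w$ is a function of the profile. These sets cover $Q$-almost every profile, so the density is finite almost everywhere. Hence $Q'$ is $\sigma$-finite. Disintegrate it on each $E_r\setminus E_{r-1}$, and set $\kappa=0$ on the exceptional null set. \hfill$\square$

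\medskip
It remains to prove \eqref{eq:cluster}. Fix a box $I^0\times J^0$, a bounded function $g\geq0$ on marks, and a bounded local function $f\ge0$. We prove the identity for
\begin{equation}\label{eq:test}
F(a,c,y,X)=1_{I^0}(a)1_{J^0}(c)\,\rho_w(a)\gamma(Y(a),y)\,g(y)f(X^a).
\end{equation}
When $f=g=1$, both sides of \eqref{eq:cluster} are finite by Claims 1 and 2.

Subdivide $I^0\times J^0$ into small boxes $I\times J$. On each of them, replace $f(X^a)$ by
\[
f_{I,J}:=f\bigl(X^a_{\RR\setminus(\bar I\cup\bar J)}\bigr).
\]
This quantity is the same for $X$ and for $X-c$ when $c\in J$. The clusters in $J$ with parent $a$, and their marks, are determined by $X^a_{N\cup\bar J}$. So Lemma~\ref{lem:indep}(i), with $B=\bar J$, and Claim~2 give
\[
\EE_{I,w}\Bigl[f_{I,J}\sum_{c}\gamma(Y(a),y(a,c))\,g(y(a,c))\Bigr]
=\abs J\,\EE_{I,w}\Bigl[f_{I,J}\int\gamma(Y(a),y)g(y)\,\kappa(Y(a),dy)\Bigr],
\]
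where the sum is over those clusters.

Sum over the small boxes and let their side length tend to zero. The function $f$ sees only finitely many tuples. So on the left, $f_{I,J}$ eventually equals $f((X-c)^a)$. On the right it eventually equals $f(X^a)$, for Lebesgue-almost every $c$. Dominated convergence proves \eqref{eq:cluster} for \eqref{eq:test}.

The pair $(a,X^a)$ determines $X$, and the boxes cover all tuples $(a,c)$ with distinct entries. By the monotone class theorem, the two measures in \eqref{eq:cluster} therefore agree after multiplication by $\rho_w\gamma$. Since $\gamma>0$ and every closed $a$ has $\rho_w(a)>0$ for some $w$, the measures agree.
\end{proof}

\begin{proposition}[Nonprincipal sets]\label{prop:label}
For each $1\le m\le k$ there is a probability kernel $K_m$ such that, for all $F\ge0$,
\begin{equation}\label{eq:label}
\EE\sum_aF(a,y(a),\del X^a)=\EE\sum_a\int F(a,y,\del X^a)\,K_m(\del Y(a),dy),
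\end{equation}
where $a$ runs over the nonprincipal closed $m$-tuples.
\end{proposition}

\begin{proof}
As above, the expected number of such tuples in a box $I$ with $(\del Y(a),y(a))$ in a given set is $\abs I$ times a measure that does not depend on $I$. An $m$-weight is a function of $\del Y(a)$, so the first marginal of this measure is $\sigma$-finite. Let $K_m$ be its disintegration. Since $\rho_w(a)$ is also a function of $\del Y(a)$, the kernel $K_m$ is the conditional law of $y(a)$ given $\del Y(a)$ under every $\EE_{I,w}$. For bounded $f$ and $g$, Lemma~\ref{lem:indep}(ii) gives
\[
\EE_{I,w}\bigl[f(\del X^a_{\RR\setminus\bar I})\,g(y(a))\bigr]
=\EE_{I,w}\Bigl[f(\del X^a_{\RR\setminus\bar I})\int g(y)\,K_m(\del Y(a),dy)\Bigr].
\]
Take $f$ local, sum over the subdivisions of a fixed box, and let their side length tend to zero. Then $f(\del X^a_{\RR\setminus\bar I})$ eventually equals $f(\del X^a)$. Dominated convergence and the monotone class theorem finish the proof as before.
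\end{proof}

We need Mecke's theorem in the following form~\cite[Thm.~4.1]{LP17}. If $\Xi$ is a point process and $\Lambda$ is a $\sigma$-finite measure such that
\[
\EE\sum_{z\in\Xi}f(z,\Xi-\delta_z)=\EE\int f(z,\Xi)\,\Lambda(dz)\qquad\text{for all }f\ge0,
\]
then $\Xi$ is Poisson with intensity $\Lambda$. The converse also holds.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Extend the structure to an exchangeable structure $X$ on $\RR$. Let $X_{\le m}$ consist of the tuples with at most $m$ entries in $\RR_+$. Thus $X_{\le0}=X_N$ and $X_{\le k}=X$. The structure $X_{\le m-1}$ determines the closed sets of size less than $m$ and the nonprincipal closed sets of size $m$. To obtain $X_{\le m}$ we must add the marks of the latter, and the principal $m$-sets with their marks.

\medskip\noindent\emph{Claim.} Conditionally on $X_{\le m-1}$, the following objects are independent and have the stated laws.
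\begin{itemize}
\item For each nonprincipal closed $m$-set, listed as $a$, its mark has law $K_m(\del Y(a),\cdot)$.
\item For each closed set of size $\ell<m$, listed as $a$, put $j=m-\ell$. The marked principal $m$-sets with this parent are the images $(a\cup c,y)$ of the points of a Poisson process with intensity $\frac1{j!}\,dc\,\kappa_{\ell,j}(Y(a),dy)$.
\end{itemize}
Almost surely, these laws on marked sets do not depend on the listings chosen.

\smallskip\noindent\emph{Proof of the claim.}
Fix a permutation for each size. List each set by applying that permutation to its increasing order.

Enumerate the nonprincipal closed $m$-sets as $a^1,a^2,\dots$, as a function of $X_{\le m-1}$. Both $X_{\le m-1}$ and the marks $y(a^{i'})$ with $i'\ne i$ are functions of $(a^i,\del X^{a^i})$. Apply \eqref{eq:label} with $F$ supported on the event $a=a^i$. It shows that, given $X_{\le m-1}$ and the other marks, $y(a^i)$ has law $K_m(\del Y(a^i),\cdot)$. This proves the first assertion, including independence.

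Let $\cG$ consist of $X_{\le m-1}$ and all these marks. Let $\Xi$ be the point process of marked principal $m$-sets. Let $\Lambda$ be the sum, over parents, of the images of the intensities in the claim. It is $\sigma$-finite and is determined by $X_{\le m-1}$.

Suppose that $z\in\Xi$ has cluster $c$. The only active set of size at most $m$ that meets $c$ is the underlying set of $z$. So replacing $X$ by $X-c$ leaves $\cG$ unchanged and replaces $\Xi$ by $\Xi-\delta_z$. Apply \eqref{eq:cluster} with $a$ restricted to our chosen listings, divide by the $j!$ listings of $c$, and sum over $\ell$. We get
\[
\EE\sum_{z\in\Xi}f(\cG,z,\Xi-\delta_z)=\EE\int f(\cG,z,\Xi)\,\Lambda(dz)\qquad\text{for all }f\ge0 .
\]
This is an equality of $\sigma$-finite measures, so it disintegrates over $\cG$. By Mecke's theorem, $\Xi$ is conditionally Poisson with intensity $\Lambda$. The parent of a point is the set of its elements that are vertices of $X_{\le m-1}$. Thus different parents correspond to disjoint parts of the state space, and their processes are independent.

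The argument works for every choice of the permutations, and conditional laws are almost surely unique. As there are only countably many sets and listings, the last assertion follows. \hfill$\square$

\medskip
We now simulate these rules on the Poisson complex. Choose functions $\Phi_m$ and $\Psi_{\ell,j}$ as follows. For uniform $\xi\in[0,1]$, the variable $\Phi_0(\xi)$ has the law of $X_N$, and $\Phi_m(Z,\xi)$ has law $K_m(Z,\cdot)$. The map $\Psi_{\ell,j}(Y,\cdot)$ sends Lebesgue measure on $\RR_+$ to a measure whose restriction to nonempty marks is $\kappa_{\ell,j}(Y,\cdot)$. To construct it, code the sets $E_r\setminus E_{r-1}$ on consecutive intervals whose lengths are their finite masses, and send the rest of $\RR_+$ to the empty mark.

List a closed set of the complex in increasing order of $\xi_{\cl(v)}$, breaking ties by the order of creation within clusters. Almost surely there are no other ties. We define marks $\wt y$, and thereby profiles $\wt Y$ and a structure $\wt X$ on $\RR$, by induction on size. Put $\wt y(\emptyset)=\Phi_0(\xi_\emptyset)$. Sets that are not closed in the complex get the empty mark. Call a vertex \emph{alive} if its closure receives a nonempty mark.
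\begin{itemize}
\item Let $A$ be a nonprincipal closed $m$-set, listed as $a$. If all its vertices are alive, put $\wt y(a)=\Phi_m(\del\wt Y(a),\xi_A)$.
\item Let $A$ be principal, with parent listed as $a$ and cluster listed as $c$, of lengths $\ell$ and $j$. If all vertices of $a$ are alive, put $\wt y(a,c)=\Psi_{\ell,j}(\wt Y(a),\xi_A)$.
\end{itemize}
In the remaining cases the mark is empty. By induction, the mark of a closed tuple is a function of its type.

We show that $\wt X_{\le m}\eqd X_{\le m}$ by induction on $m$. The case $m=0$ is the choice of $\Phi_0$. Every active set of $\wt X$ is closed in the complex and consists of alive vertices. The closure of an alive vertex is active. So on alive vertices, the shape defined by $\wt X$ is the shape of the complex. In particular, the sets that the claim associates with $\wt X_{\le m-1}$ are exactly the corresponding closed sets of alive vertices in the complex.

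Condition on the first $m-1$ stages of the complex. These determine $\wt X_{\le m-1}$ and the listings of those sets. By the choice of $\Phi_m$ and $\Psi_{\ell,j}$, stage $m$ generates exactly the independent marks and Poisson processes in the claim. Their laws do not depend on the listings, since this is an almost sure property of $X_{\le m-1}$ and hence of $\wt X_{\le m-1}$. Therefore $\wt X_{\le m}\eqd X_{\le m}$.

Finally, restrict to $\RR_+$. Whether a tuple $v$ belongs to a relation of $\wt X$ can be read from $\wt y(v)$, and this is a function of $\type(v)$.
\end{proof}

\section{Limits and measures}\label{sec:limits}

\subsection{Properties of the model}
By the restriction property of Poisson processes, the parts of the complex formed by the closed sets inside disjoint intervals are independent given $\xi_\emptyset$. The part inside $[0,T)$ can be generated by first creating the clusters and labels, with intensity $T^j/j!$ for clusters of size $j$, and then giving the vertices independent uniform positions. Consequently, keeping each vertex of $\GG(T,W)$ with probability $p$ gives a copy of $\GG(pT,W)$. Also, the law of the complex is invariant under swapping intervals.

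We next check that
\begin{equation}\label{eq:count}
\EE\inj(F,\GG(T,W))=T^{\abs{V(F)}}\,t(F,W).
\end{equation}
The image of a copy of $F$ is closed, so it induces a shape on $V(F)$ in which all edges are closed. Fix this shape. First integrate out the independent labels of the nonprincipal sets. Then remove the clusters one at a time, in nonincreasing order of the size of their closures. By the Mecke equation, the sum over a cluster of size $j$ becomes an integral over its position and label. Its $j!$ listings cancel the intensity $1/j!$, and the position contributes $T^j$. This gives the term of $t(F,W)$ for our shape, and proves \eqref{eq:count}.

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
Edges are closed, so every edge containing $v$ contains $\cl(v)$. For the reverse inclusion we argue as in Lemma~\ref{lem:intersect}. Fix disjoint finite unions of dyadic intervals $B,B_1$. Take further translates $B_2,B_3,\dots$ of $B_1$, all disjoint from each other and from $B\cup B_1$. Enumerate the closed sets $A_i\subset B$ as a function of the complex inside $B$. For fixed $i$, the events that some edge contains $A_i$ and lies in $A_i\cup B_l$ are exchangeable in $l$. So almost surely, if one occurs then infinitely many do. It follows that every proper closed subset of an edge is the intersection of two edges. This proves the first statement.

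By the computation of \eqref{eq:count}, $\int W_\tau$ is the expected number of ordered edges in $[0,1)^k$ with shape $\tau$. This is determined by the law of $\GG(\infty,W)$ with its positions. That law is in turn determined by the laws of the $\GG(T,W)$, since the positions are independent and uniform.
\end{proof}

\subsection{Existence of limits}
The deduction follows the graph case~\cite{BCCV19} in outline. A \emph{$p$-sample} is the hypergraph induced by keeping each vertex with probability $p$. For \emph{two disjoint $p$-samples}, each vertex independently joins the first with probability $p$, the second with probability $p$, and otherwise neither.

\begin{lemma}\label{lem:couple}
For a finite $k$-uniform hypergraph $G$ and $p\le1/2$, the total variation distance between two disjoint $p$-samples and two independent $p$-samples is at most $2k\abs Gp^{k+1}$.
\end{lemma}

\begin{proof}
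Start with two independent vertex sets. Remove their intersection from the second. Then add to the second each vertex that was in neither set, with probability $p^2/(1-p)^2$. This produces two disjoint $p$-samples. Each vertex is removed with probability $p^2$ and added with probability $p^2$. So a given edge changes its status with probability at most $2kp^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $G_T$ have the limiting law of $\GG(T,H_n)$. There are countably many isomorphism types, so the convergence holds in total variation. Hence a $p$-sample of $G_T$ has the law of $G_{pT}$. Give the vertices of $G_T$ independent uniform positions in $[0,T)$. These laws are consistent under restriction, so they define an exchangeable locally finite hypergraph $X$ on $\RR_+$.

Regard $X$ as a structure with one relation, consisting of all listings of the edges, and apply Theorem~\ref{thm:structure}. Replace the resulting function by its maximum over the $k!$ listings of a tuple. This changes nothing almost surely, since the relation is symmetric. The new function does not depend on the order of creation within clusters, because permuting the entries of a cluster changes only that part of the type. So, for each value $\alpha$ of $\xi_\emptyset$, we have a hypergraphex $W^\alpha$, and $X$ is the corresponding mixture.

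Let $q(\alpha)=\PP(\GG(T,W^\alpha)\cong F)$. The restrictions of $X$ to $[0,T)$ and $[T,2T)$ are conditionally independent given $\xi_\emptyset$. Their joint law is the limit of two disjoint $p$-samples of $H_n$, with $p=T/L(H_n)$. Since $\abs{H_n}p^{k+1}\to0$, Lemma~\ref{lem:couple} shows that they are also unconditionally independent. Thus $\EE q(\xi_\emptyset)^2=(\EE q(\xi_\emptyset))^2$, and $q$ is almost surely constant.

Choose one $\alpha$ for which $q(\alpha)=\PP(G_T\cong F)$ for all $F$ and all integers $T$, and put $W=W^\alpha$. Then $\GG(T,W)\eqd G_T$ for integer $T$, and for all $T$ by subsampling. By \eqref{eq:count} and Fatou's lemma, $\norm W=k!\,\EE\abs{G_1}\le1$.

For the converse, let $\norm W\le1$ and $G_n=\GG(n,W)$. Let $q_n(T,F)$ be the conditional probability, given the isomorphism type of $G_n$, that a $(T/n)$-sample of $G_n$ is isomorphic to $F$. Its mean is $q(T,F):=\PP(\GG(T,W)\cong F)$. Two disjoint $(T/n)$-samples of $G_n$ have the law of the restrictions of $\GG(\infty,W)$ to $[0,T)$ and $[T,2T)$, which are independent. Since $\EE\abs{G_n}\le n^k/k!$, Lemma~\ref{lem:couple} gives
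\[
\EE\,q_n(T,F)^2=q(T,F)^2+O(T^{k+1}/n).
\]
So $q_n(T,F)\to q(T,F)$ in $L^1$. Moreover,
\[
\abs{G_n}/n^k=\sum_F\abs F\,q_n(1,F)\longrightarrow\sum_F\abs F\,q(1,F)=\norm W/k!
\]
in $L^1$, because the means of the summands form a fixed convergent series. Pass to a subsequence along which all these limits, for integer $T$, hold almost surely, and fix one such outcome.

Obtain $H_n$ from $G_n$ by adding $\max(0,\lceil n^k/k!\rceil-\abs{G_n})$ edges on new vertices, all through one common vertex. Then $L(H_n)=(1+o(1))n$. The common vertex is sampled with probability $o(1)$. Changing the sampling probability from $T/n$ to $T/L(H_n)$ changes the sample of $G_n$ with probability at most $\abs{G_n}\cdot\abs{(T/n)^k-(T/L(H_n))^k}=o(1)$. Hence $\GG(T,H_n)\to\GG(T,W)$ for integer $T$, and so for all $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
For fixed $T$, the laws of $\GG(T,H_n)$ are tight, since the expected number of edges is constant and there are finitely many hypergraphs with a given number of edges. A diagonal argument over integer $T$, followed by subsampling, gives a convergent subsequence. Let $W$ be its limit.

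Now suppose that all $t(F,H_n)$ have finite limits. The variable $Z_n=\inj(F,\GG(1,H_n))$ has mean $t(F,H_n)$. Its square is a fixed finite sum of similar counts, one for each way of overlapping two copies of $F$. So $\EE Z_n^2$ is bounded, and the $Z_n$ are uniformly integrable. By \eqref{eq:count}, $t(F,H_n)\to t(F,W)$ along the subsequence, and hence along the whole sequence.
\end{proof}

\subsection{Exchangeable measures}
\begin{proof}[Proof of Theorem~\ref{thm:measure}]
The stated formula is jointly exchangeable, because types do not involve positions. Conversely, let $\eta$ be jointly exchangeable. Let $V$ be the countable set of all $t$ such that $\eta\{x_i=t\}>0$ for some $i$.

Fix a partition $\pi$. Restrict $\eta$ to the points whose coordinates are equal exactly within the blocks of $\pi$, and regard the result as a measure on tuples $(x_B)_{B\in\pi}$ with distinct entries. For $S\subseteq\pi$, let $\eta_{\pi,S}$ be its further restriction to the tuples with $x_B\in V$ exactly for $B\in S$. These measures add up to $\eta$, and their construction commutes with swaps.

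Let $B\notin S$, and fix a box $I$ for the other blocks. The measure $\mu(A)=\eta_{\pi,S}(I\times A)$ on $\RR_+\setminus\bar I$ is exchangeable. It has no atoms, by the definition of $V$. We claim that $\mu(A)=\mu(A')$ almost surely for disjoint dyadic intervals $A,A'$ of equal length. Divide both into small equal pieces, of masses $m_l$, and permute all the pieces uniformly at random. This preserves the law of $\mu(A)-\mu(A')$. After the permutation, the conditional second moment of this difference is at most $\sum_lm_l^2$. This tends to zero as the pieces shrink, since $\mu$ has no atoms. The claim follows.

Thus, almost surely, the $\eta_{\pi,S}$-mass of any box is unchanged when we move one interval with index outside $S$, keeping the intervals disjoint. Fix a box $I$ for the blocks in $S$. It follows that $\eta_{\pi,S}(I\times\cdot\,)$, on $(\RR_+\setminus\bar I)^{\pi\setminus S}$, gives equal mass to all boxes of each sufficiently small side length. It gives no mass to the diagonals, so it is a multiple of Lebesgue measure. Let $I$ shrink to a point $v\in V^S$. We obtain numbers $h_{\pi,S}(v)\ge0$ such that
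\[
\eta=\sum_{\pi,S}\sum_vh_{\pi,S}(v)\,\lambda_{\pi,S,v}.
\]
Explicitly, $h_{\pi,S}(v)=\eta_{\pi,S}(\{v\}\times[0,1)^{\pi\setminus S})$. These numbers are summable over $v$ in any bounded set, and they are carried along by swaps.

So the relations $\{v:h_{\pi,S}(v)>q\}$, for all $\pi,S$ and rational $q>0$, form an exchangeable locally finite structure with arities at most $k$. Apply Theorem~\ref{thm:structure} to get functions $f_{\pi,S,q}$. Let $f_{\pi,S}$ be the supremum of the $q$ with $f_{\pi,S,q}=1$, and let it be $0$ if there is no such $q$ or the supremum is infinite. This gives the required representation.
\end{proof}

We have not determined when two hypergraphexes describe the same limit, beyond the invariants in Proposition~\ref{prop:shape}. The answer is known for hypergraphons~\cite{ES12} and for graphexes~\cite{BCCL19}, and we close by asking for a common generalization.

\begin{problem}
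Characterize, in terms of measure-preserving changes of the coordinates $x_A$, the pairs of hypergraphexes $W,W'$ such that $\GG(T,W)\eqd\GG(T,W')$ for every $T$.
\end{problem}

\end{document}
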